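\documentclass[twocolumn,english]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\usepackage{babel}
\usepackage{amsmath}

\begin{document}

\title{Polynomial-time recursions for tree-level correlators in (Anti) de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an algebraic recursion for tree-level boundary correlators of gluons and gravitons in AdS$_{d+1}$, for any $d\geq3$ and any polarizations. The multiparticle currents live on a geometric lattice in the radial coordinate, the propagators are inverses of explicit matrices, and we prove that the error is exponentially small. A color-ordered $N$-gluon correlator, including its contact terms, is obtained to $b$ binary digits in time polynomial in $N$ and $b$. Gravitons require an extra factor of $2^{N}$, as they do in flat space. We also prove that no compact formula can match this efficiency. Every rational expression for the all-plus gluon correlator in (A)dS$_4$ has degree exponential in $N$, which rules out a Parke-Taylor formula for Dirichlet boundary conditions. Once two internal energies are reversed, evaluating this correlator is \#P-hard.
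\end{abstract}

\maketitle

\section{Introduction}

Much of what can be computed in quantum field theory rests on recursion relations. In flat space, the Berends-Giele (BG) recursion \cite{BG} evaluates a color-ordered $N$-gluon amplitude in $O(N^{4})$ operations \cite{KK}, although the number of Feynman diagrams grows exponentially. It also led to a proof of the Parke-Taylor formula \cite{PT}. In (Anti) de Sitter space, or (A)dS, amplitudes are replaced by boundary correlators, which describe holographic conformal field theories and the cosmological wavefunction \cite{Maldacena}. One would like to know whether they are equally accessible.

Armstrong, Gomez, Lipinski Jusinskas, Lipstein, and Mei \cite{AGJLM} extended the BG recursion, in its perturbiner form \cite{RS}, to scalars, gluons, and gravitons in AdS$_{d+1}$. Their currents are nested radial integrals, and determine the correlators up to contact terms. They also asked for all-multiplicity formulae for all-plus gluons. Much progress has followed for $d=3$, where the integrals are elementary. Gluon correlators have been written as sums over flat space amplitudes \cite{GJLL}, disc diagrams \cite{NPRST}, and trees of Parke-Taylor vertices \cite{HKLM}. There is a sewing formula for all-plus gluons, with a proposed graviton counterpart \cite{HMM}. Further results concern the self-dual sector \cite{SD} and the search for a Parke-Taylor formula in Grassmannian variables \cite{BJ}. For the Dirichlet correlators of the full theory, all of these sums have exponentially many terms. Numerical methods, in turn, evolve low-point functions in time \cite{flow} or evaluate one graph at a time \cite{graphs}. We know of no method, in any dimension, whose cost has been shown to be less than exponential in $N$.

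In this letter we provide one. The radial coordinate is replaced by a geometric lattice, on which the perturbiner becomes a finite algebraic recursion with scalar propagators. The discretization is the sinc method of numerical analysis \cite{Stenger}. The new ingredients are weights that make it stable for Yang-Mills (YM) theory and gravity, and an error bound that is explicit at every multiplicity. The cost is that of the flat space recursion times a polynomial. It depends only logarithmically on ratios of momenta, so squeezed configurations are covered as well.

We then show that an approximation scheme is the right thing to look for. The all-plus correlator in AdS$_4$ has no formula of polynomial size, and its analytic continuation can count the solutions of a subset sum problem. Other notions of complexity have been studied for cosmological graphs in \cite{GHV} and for flat space amplitudes in \cite{Zhang}.

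We begin with the field equations and the radial lattice. Next we derive the gluon and graviton recursions and count their operations. We then turn to all-plus correlators and close with some final remarks. The estimates are proved in two appendices.

\section{Field equations in AdS}

We consider Euclidean AdS$_{d+1}$ of unit radius, with $d\geq3$, in Fefferman-Graham coordinates,
\begin{equation}
ds^{2}=\tfrac{1}{z^{2}}(dz^{2}+\gamma_{\mu\nu}dx^{\mu}dx^{\nu}).
\end{equation}
The Poincar\'e patch has $\gamma_{\mu\nu}=\delta_{\mu\nu}$, and we write $\theta=z\partial_{z}$. Wavefunction coefficients in dS follow by analytic continuation \cite{Maldacena}.

On the fixed background and in the axial gauge $\mathbf{A}_{z}=0$, the YM equations are
\begin{subequations}\label{eq:YM}
\begin{align}
[\theta^{2}-(d-2)\theta]\mathbf{A}_{\mu}+z^{2}D^{\nu}\mathbf{F}_{\nu\mu} & =0,\\
D^{\mu}\theta\mathbf{A}_{\mu} & =0,
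\end{align}
\end{subequations}
where $D_{\mu}=\partial_{\mu}-i[\mathbf{A}_{\mu},\,\cdot\,]$.

For gravity we define $\mathcal{K}^{\mu}_{\nu}=\frac{1}{2}\gamma^{\mu\rho}\theta\gamma_{\rho\nu}$, with trace $\mathcal{K}$. Einstein's equations are the vanishing of
\begin{subequations}\label{eq:GR}
\begin{align}
\mathcal{E}_{\nu} & =\nabla_{\mu}\mathcal{K}^{\mu}_{\nu}-\partial_{\nu}\mathcal{K},\\
\mathcal{E} & =\mathcal{K}^{2}-\mathcal{K}^{\mu}_{\nu}\mathcal{K}^{\nu}_{\mu}-2(d-1)\mathcal{K}-z^{2}R,\\
\mathcal{E}_{\mu\nu} & =(\theta^{2}-d\theta)\gamma_{\mu\nu}-\gamma^{\rho\sigma}\theta\gamma_{\mu\rho}\theta\gamma_{\nu\sigma}\nonumber\\
 & \quad+\mathcal{K}(\theta\gamma_{\mu\nu}-2\gamma_{\mu\nu})-2z^{2}R_{\mu\nu},
\end{align}
\end{subequations}
where $\nabla$, $R_{\mu\nu}$ and $R$ are built from $\gamma$.

Near the boundary, both $\mathbf{A}_{\mu}$ and $\gamma_{\mu\nu}$ have an expansion of the form \cite{FG,holoren}
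\begin{equation}
\sum_{s<p}\phi_{s}z^{s}+z^{p}(\phi_{p}+\tilde{\phi}_{p}\ln z)+\ldots,\label{eq:FG}
\end{equation}
with $p=d-2$ for gluons and $p=d$ for gravitons. Up to normalization, the renormalized current and stress tensor equal $\phi_{p}$ plus a local function of the source $\phi_{0}$, which is absent in odd $d$ \cite{holoren}. The $N$-point correlator is the part of this one-point function that is multilinear in $N-1$ sources. Our task is therefore to compute $\phi_{p}$, which we call the \emph{response}.

The axial gauge was avoided in \cite{AGJLM} because it brings in a second radial operator. That operator is simply $\theta$, and it will be as easy to invert as the first. In return, \eqref{eq:FG} gives the complete correlator with its contact terms.

\section{The radial lattice}

We will expand each field in multiparticle currents, labeled by words $I=i_{1}\ldots i_{m}$ of length $|I|=m$ and momentum $k_{I}=k_{i_{1}}+\ldots+k_{i_{m}}$. The boundary value of every current is prescribed. Subtracting it leaves a \emph{remainder}, each component $u$ of which will obey one of two scalar equations,
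\begin{equation}
\theta u=F,\quad\textrm{or}\quad\mathcal{L}_{I}u=F,\label{eq:scalar}
\end{equation}
with $F$ already known and
\begin{equation}
\mathcal{L}_{I}=-\theta^{2}+p\theta+z^{2}k_{I}^{2}.
\end{equation}
We require $u(0)=0$ and at most polynomial growth at large $z$. This removes the exponentially growing Bessel function, as usual in the axial gauge \cite{Raju}, and makes the solution unique.

We take real momenta with all $k_{I}\neq0$, and polarizations with components of modulus at most one. The unit of length is chosen such that
\begin{equation}
20N\leq|k_{I}|\leq\Omega\label{eq:units}
\end{equation}
for all words that occur. Thus $\Omega$ measures the hierarchy of scales.

For an integer $n$, the lattice consists of the points $z_{j}=e^{j/n}$ with $|j|\leq n^{2}$. Remainders become vectors of length $2n^{2}+1$, and products are taken site by site. We introduce the antisymmetric matrix
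\begin{equation}
\mathsf{D}_{jl}=\frac{n(-1)^{j-l}}{j-l},\qquad\mathsf{D}_{jj}=0,
\end{equation}
and two functions, understood as diagonal matrices,
\begin{equation}
w_{g}=z^{\frac{1}{4}}(1+z)^{g-\frac{1}{4}},\qquad G_{g}=\theta\ln w_{g}.
\end{equation}
Whenever $\theta$ acts on a remainder with word $I$, including inside $\mathcal{L}_{I}$, we substitute
\begin{equation}
\theta\to\theta_{g}=w_{g}(\mathsf{D}+G_{g})w_{g}^{-1},\quad g=5|I|-2.\label{eq:rule}
\end{equation}
Both equations in \eqref{eq:scalar} are now finite linear systems. The weights guarantee that they are invertible.

To read off the response we apply $z^{-p}\binom{\theta}{p}=\frac{1}{p!}\partial_{z}^{p}$ to \eqref{eq:FG}. This removes all lower powers and leaves $\phi_{p}+\tilde{\phi}_{p}(\ln z+h_{p})$, with $h_{p}=1+\ldots+\frac{1}{p}$. One more $\theta$ isolates $\tilde{\phi}_{p}$. The lattice response is accordingly defined as
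\begin{equation}
\mathcal{R}_{I}^{(n)}=z_{*}^{-p}\big[1-(\ln z_{*}+h_{p})(\theta_{g}-p)\big]\tbinom{\theta_{g}}{p}u_{I}\Big|_{z_{*}},\label{eq:readout}
\end{equation}
where $z_{*}$ is the site $j=-\lfloor n^{2}/8p\rfloor$.

Our first result compares \eqref{eq:readout} with the exact response $\mathcal{R}_{I}$. \emph{For the gluon and graviton recursions below, there is a constant $c$ depending only on $d$ such that}
\begin{equation}
|\mathcal{R}_{I}^{(n)}-\mathcal{R}_{I}|\leq(\Omega n)^{cN}e^{-n/(16p)}\label{eq:bound}
\end{equation}
\emph{for all $|I|<N$, whenever the right hand side is below one.} The proof is in Appendix \ref{app:error}. An accuracy of $2^{-b}$ is thus reached with
\begin{equation}
n=O\big(b+N\ln(\Omega b)\big).\label{eq:n}
\end{equation}
The coefficient $\tilde{\phi}_{p}$ is obtained with the same accuracy, so in even $d$ the renormalization scale can be changed at will.

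\section{Multigluon solutions and correlators}

We insert in \eqref{eq:YM} the color-stripped ansatz
\begin{equation}
\mathbf{A}_{\mu}=\sum_{I}\mathcal{A}_{I\mu}(z)T^{a_{i_{1}}}\cdots T^{a_{i_{m}}}e^{ik_{I}\cdot x}.
\end{equation}
The boundary values are $\mathcal{A}_{i}(0)=\varepsilon_{i}$ for one-letter words and zero otherwise. The polarizations need not be transversal. The nonlinear part of $D_{\nu}\mathbf{F}^{\nu\mu}$ is the flat space BG vertex,
\begin{subequations}\label{eq:vertex}
\begin{align}
S_{I}^{\mu} & =\sum_{I=JK}\big[(k_{I}\cdot\mathcal{A}_{J})\mathcal{A}_{K}^{\mu}+\mathcal{A}_{J\nu}f_{K}^{\nu\mu}\nonumber\\
 & \qquad\qquad-(J\leftrightarrow K)\big],\\
f_{I}^{\nu\mu} & =k_{I}^{\nu}\mathcal{A}_{I}^{\mu}-\sum_{I=JK}\mathcal{A}_{J}^{\nu}\mathcal{A}_{K}^{\mu}-(\nu\leftrightarrow\mu),
\end{align}
\end{subequations}
where the sums run over deconcatenations into non-empty words. With the projector $\pi_{I}^{\mu\nu}=\delta^{\mu\nu}-k_{I}^{\mu}k_{I}^{\nu}/k_{I}^{2}$, we obtain
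\begin{subequations}\label{eq:gluon}
\begin{align}
\mathcal{L}_{I}(\pi_{I}\mathcal{A}_{I}) & =z^{2}\pi_{I}S_{I},\\
\theta(k_{I}\cdot\mathcal{A}_{I}) & =\sum_{I=JK}(\mathcal{A}_{J}\cdot\theta\mathcal{A}_{K}-\mathcal{A}_{K}\cdot\theta\mathcal{A}_{J}).
\end{align}
\end{subequations}
The longitudinal part of the second order equation follows from the Gauss law and the Bianchi identity. Equations \eqref{eq:gluon} have the form \eqref{eq:scalar}. For one-letter words the source is $F=-z^{2}k_{i}^{2}\pi_{i}\varepsilon_{i}$, so the lattice also generates the bulk-to-boundary propagators. No Bessel function is ever evaluated.

Up to the local term in even $d$, the color-ordered correlator is
\begin{equation}
A(1,\ldots,N)=(d-2)\,\varepsilon_{N}\cdot\mathcal{R}_{1\ldots N-1}.\label{eq:correlator}
\end{equation}
As a check, take $d=3$ and transversal polarizations. Then $\mathcal{A}_{i}=\varepsilon_{i}e^{-|k_{i}|z}$, and \eqref{eq:gluon} yields the familiar
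\begin{gather}
A(1,2,3)=\frac{\varepsilon_{3}\cdot s_{12}}{|k_{1}|+|k_{2}|+|k_{3}|},\\
s_{12}=2(k_{2}\cdot\varepsilon_{1})\varepsilon_{2}+(\varepsilon_{1}\cdot\varepsilon_{2})k_{1}-(1\leftrightarrow2).\label{eq:s12}
\end{gather}

Only the $O(N^{2})$ consecutive subwords of $1\ldots N-1$ are needed. Each requires a fixed number of linear solves, costing $O(n^{6})$ operations, and $O(N)$ products of vectors. The total is
\begin{equation}
O(N^{2}n^{6})
\end{equation}
arithmetic operations. By \eqref{eq:n}, \emph{the color-ordered correlator is computed to $b$ binary digits in time polynomial in $N$, $b$ and $\ln\Omega$.}

Adjoint scalars of mass squared $1-d$ are included by letting the polarization index run over an extra direction, orthogonal to all momenta.

\section{Multigraviton solutions and correlators}

For gravitons we sum over ordered words,
\begin{subequations}
\begin{align}
\gamma_{\mu\nu} & =\delta_{\mu\nu}+\sum_{I}\mathcal{H}_{I\mu\nu}(z)e^{ik_{I}\cdot x},\\
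\gamma^{\mu\nu} & =\delta^{\mu\nu}-\sum_{I}\mathcal{I}_{I}^{\mu\nu}(z)e^{ik_{I}\cdot x}.
\end{align}
\end{subequations}
Here $\mathcal{H}_{i\mu\nu}(0)$ is an arbitrary symmetric polarization, and $\mathcal{H}_{I\mu\nu}(0)=0$ for longer words. As in \cite{AGJLM}, the inverse metric is generated by deshuffles,
\begin{equation}
\mathcal{I}_{I}^{\mu\nu}=\mathcal{H}_{I}^{\mu\nu}-\sum_{I=J\cup K}\mathcal{I}_{J}^{\mu\rho}\mathcal{H}_{K\rho}{}^{\nu},\label{eq:inverse}
\end{equation}
where indices on currents are moved with $\delta_{\mu\nu}$.

We split each current into its trace $\mathcal{H}_{I}$, the vector
\begin{equation}
V_{I\nu}=k_{I}^{\mu}\mathcal{H}_{I\mu\nu}-k_{I\nu}\mathcal{H}_{I},
\end{equation}
and its transverse traceless projection $\Pi_{I}\mathcal{H}_{I\mu\nu}$. Omitting the word label, the current is recovered from
\begin{multline}
\mathcal{H}_{\mu\nu}=\Pi\mathcal{H}_{\mu\nu}+\tfrac{k_{\mu}V_{\nu}+k_{\nu}V_{\mu}}{k^{2}}\\
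+\tfrac{k_{\mu}k_{\nu}}{k^{2}}\big(\mathcal{H}-\tfrac{k\cdot V}{k^{2}}\big)-\tfrac{\pi_{\mu\nu}}{d-1}\tfrac{k\cdot V}{k^{2}}.
\end{multline}

Let $[\,\cdot\,]'_{I}$ be the coefficient of the word $I$, computed with $\mathcal{H}_{I\mu\nu}$ set to zero. It involves only shorter words. The linear parts of $\mathcal{E}_{\nu}$, $\mathcal{E}$ and $\Pi\mathcal{E}_{\mu\nu}$ are $\frac{i}{2}\theta V_{\nu}$, $z^{2}k\cdot V-(d-1)\theta\mathcal{H}$ and $-\mathcal{L}\Pi\mathcal{H}_{\mu\nu}$. Equations \eqref{eq:GR} therefore give
\begin{subequations}\label{eq:graviton}
\begin{align}
\theta V_{I\nu} & =2i[\mathcal{E}_{\nu}]'_{I},\\
(d-1)\theta\mathcal{H}_{I} & =z^{2}k_{I}\cdot V_{I}+[\mathcal{E}]'_{I},\\
\mathcal{L}_{I}(\Pi_{I}\mathcal{H}_{I\mu\nu}) & =\Pi_{I}[\mathcal{E}_{\mu\nu}]'_{I},
\end{align}
\end{subequations}
to be solved in this order. Nothing else has to be imposed. Once the two constraints hold, and all equations hold for shorter words, the Bianchi identity makes the remaining part of Einstein's equations transverse and traceless. It then vanishes by the last line.

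Again all equations have the form \eqref{eq:scalar}. We put them on the lattice using \eqref{eq:rule}, except that the equation for $V_{I}$ is solved with $g=5|I|-4$. As a check, a Weyl mode with boundary value $2\sigma\delta_{\mu\nu}$ leads to $\mathcal{H}_{\mu\nu}=2\sigma\delta_{\mu\nu}-\sigma z^{2}k_{\mu}k_{\nu}$, which is the expected Schouten tensor term.

The responses give the stress tensor. The symmetric correlator $\mathcal{M}_{N}$ follows after raising its indices with the boundary metric and multiplying by the volume element, which takes finitely many further deshuffle products. There are fewer than $2^{N}$ words. All deshuffles of a given product can be summed in $O(N^{2}2^{N})$ operations per site by fast subset convolution \cite{BHKK}, and we repeat this for each word length. Hence \emph{the $N$-graviton correlator is computed to $b$ binary digits in}
\begin{equation}
O(2^{N}n^{6})
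\end{equation}
\emph{operations.} The factor $2^{N}$ counts the currents, and is present in flat space too.

\section{All-plus correlators in AdS$_4$}

It is natural to ask whether the lattice could be traded for an exact formula of similar cost. We now show that it cannot, even for all-plus gluons in $d=3$.

We write $k_{i}=x_{i}-x_{i-1}$, with $x_{N}=x_{0}$, so that the momenta form a polygon. The energies are $y_{ab}=|x_{a}-x_{b}|$, with $y_{i}=|k_{i}|$. For a fixed unit vector $\hat{n}$, the helicity polarizations are
\begin{equation}
\varepsilon^{\pm}=\tfrac{1}{\sqrt{2}}\big(\pi\hat{n}\pm i\,\hat{n}\times k/|k|\big).
\end{equation}

In $d=3$ the YM equations are those of a flat half-space. As observed in \cite{GJLL}, the current from $x_{a}$ to $x_{b}$ is then a sum of exponentials $\mathcal{A}(P)e^{-E_{P}z}$. Here $P$ runs over paths from $x_{a}$ to $x_{b}$ through vertices of increasing label, and $E_{P}$ is the sum of the energies of their edges. We use the boundary transversal gauge of \cite{AGJLM}, $k_{I}\cdot\mathcal{A}_{I}=0$, in which paths with two or more edges have
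\begin{equation}
\mathcal{A}_{\mu}(P)=\frac{(\pi S)_{\mu}(P)}{y_{ab}^{2}-E_{P}^{2}},\qquad\mathcal{A}_{z}(P)=\frac{S_{z}(P)}{y_{ab}^{2}}.\label{eq:paths}
\end{equation}
The vertex $S(P)$ is \eqref{eq:vertex} in four dimensions, with momentum $(x_{b}-x_{a},iE_{P})$, summed over the ways of cutting $P$ at a vertex. A single edge has $\mathcal{A}_{z}=0$. It carries $\varepsilon_{i}$ if it is a side of the polygon. If it is a diagonal, the Dirichlet condition gives it the merged polarization $-\sum_{P}\mathcal{A}_{\mu}(P)$, summed over the longer paths.

The correlator \eqref{eq:correlator} is the boundary value of $\varepsilon_{N}^{\mu}\mathbf{F}_{z\mu}$. We find
\begin{equation}
A(1,\ldots,N)=\sum_{P}\frac{\varepsilon_{N}\cdot S(P)}{E_{P}+y_{N}}+\ldots,\label{eq:exact}
\end{equation}
with $P$ running over the paths from $x_{0}$ to $x_{N-1}$ that have at least two edges. The ellipsis is the boundary value of $-i\varepsilon_{N}^{\mu}[\mathbf{A}_{z},\mathbf{A}_{\mu}]$, which contains none of the displayed denominators. At $E_{P}+y_{N}=0$, the numerator is a flat space amplitude whose legs are the edges of $P$ and leg $N$.

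Equation \eqref{eq:exact} is rational in momenta and energies, and takes $O(N2^{N})$ operations to evaluate. Continuing around $(x_{a}-x_{b})^{2}=0$ reverses the sign of $y_{ab}$ alone. The sheets reached in this way are the ones that enter cosmological cuts \cite{cuts}.

Our second result has two parts, both proved in Appendix \ref{app:hard}. Let $N=2\nu+5$.

(i) \emph{If $A(1^{+},\ldots,N^{+})=\mathcal{N}/\mathcal{Q}$, where $\mathcal{N}$ and $\mathcal{Q}$ are polynomials in the components of the momenta and in the energies $y_{ab}$, then}
\begin{equation}
\deg\mathcal{Q}\geq2^{\nu-4}.\label{eq:degree}
\end{equation}

(ii) \emph{On the sheet where $y_{0,2}$ and $y_{N-3,N-1}$ are negative, computing $A(1^{+},\ldots,N^{+})$ to within $\pm1$, at real rational momenta, is \#P-hard.}

Statement (i) is unconditional, and allows any use of the relations between energies and momenta. A formula containing $s$ arithmetic operations can be put over a denominator of degree $O(s)$. This includes formulae in spinor brackets, since spinors can be chosen rational in momenta and energies. So every formula has size at least of order $2^{N/2}$, and \emph{there is no Parke-Taylor formula for the all-plus Dirichlet correlator}. Determinants of polynomial size, with entries of polynomial size, are excluded for the same reason.

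Statement (ii) extends the obstruction to recursions, which can reuse intermediate results. A polynomial-time method that works for either sign of the energies would solve every counting problem in \#P. Under the exponential time hypothesis \cite{IPZ}, such a method needs time exponential in $N$, like \eqref{eq:exact}. The lattice recursion escapes this conclusion because it knows only $k_{I}^{2}$, and always selects the regular solution.

The mechanism is simple. The poles of \eqref{eq:exact} are perimeters of sub-polygons, as in the scalar wavefunction \cite{AFV}. Introducing a small kink in a side changes the perimeter by an adjustable amount, and each path may visit or skip each kink. The poles then sit at all subset sums of these amounts. The two reversed diagonals supply the negative helicities needed for a nonzero residue.

\section{Final remarks}

We have turned the AdS perturbiner into a finite algebraic recursion with an explicit error bound, for gluons and gravitons in any dimension $d\geq3$. Up to polynomial factors, renormalized correlators at real Euclidean momenta are no more expensive than flat space amplitudes. In contrast, the exact all-plus correlator in AdS$_4$ is exponentially complicated, although its flat space limit vanishes. The exponential length of the formulae in \cite{GJLL,NPRST,HKLM,HMM} is thus unavoidable.

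Some limitations should be kept in mind. We have not implemented the recursion numerically, and neither the constants in \eqref{eq:bound} nor the powers of $n$ have been optimized. The lower bounds concern rational expressions in momentum space with Dirichlet conditions. They do not exclude compact integral representations, for instance over a Grassmannian, or simple answers for other boundary conditions.

It would be interesting to know whether the factor $2^{N}$ for gravitons is necessary at physical momenta. Another natural step is to treat fields of general mass and backgrounds such as black branes. The proof of \eqref{eq:bound} relies mainly on analyticity in a sector and on the positivity of the radial operators, and these properties are not special to AdS.

\appendix

\section{Proof of the error bound\label{app:error}}

Let $X=\Omega n$ and $m=|I|$. The letter $c$ denotes constants that depend only on $d$ and may change from line to line. Any fixed power of $N$, $\Omega$ or $n$ is at most $X^{c}$.

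We use the following features of the sources in \eqref{eq:gluon} and \eqref{eq:graviton}. Each monomial is a product of a bounded number of currents, at least two, whose words split $I$. Each factor carries at most one $\theta$. The product is multiplied by $1$ or $z^{2}$, and by a coefficient of size at most $X^{c}$. The source of $V_{I}$ has no $z^{2}$. The only other terms are $z^{2}k_{I}\cdot V_{I}$ and, for $m=1$, $z^{2}$ times a boundary value. After boundary values are split off, every monomial contains $z^{2}$ or a remainder. The currents $\mathcal{I}_{I}$ inherit all bounds directly from \eqref{eq:inverse}.

The estimates below are inductions of the form $B_{m}\leq X^{c}(1+\sum\prod_{j}B_{m_{j}})$, summed over splittings of the word. They are solved by $B_{m}=m!X^{c'(2m-1)}$ with a larger constant $c'$, since the factorials cancel the multinomial number of deshuffles. In particular $B_{m}\leq X^{cN}$.

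\subsection{Growth in a sector}

Define $\omega_{a}(r)=r^{1/2}(1+r)^{a-1/2}$. We claim that the exact remainders are analytic for $|\arg z|\leq\pi/12$, with
\begin{equation}
|\theta^{s}u|\leq X^{cN}\omega_{g-m}(|z|),\qquad s\leq p+2.\label{eq:sector}
\end{equation}
Here $g-m=4m-2$, or $4m-4$ for $V_{I}$.

We start the induction in the sector $|\arg z|\leq\pi/6$. We have $\omega_{a}\omega_{a'}\leq\omega_{a+a'}$ and $r^{2}\leq\omega_{2}$, and the exponents of two or more factors add up to at most $4m-4$. Hence $|F|\leq B\omega_{a}$ with $a=g-m$. The source of $V_{I}$ vanishes for $m=1$, so we may assume $a\geq2$. On a ray with $r=|z|$,
\begin{equation}
\theta\ln\omega_{a}=\tfrac{1}{2}+\sigma,\qquad0\leq\theta\sigma\leq\sigma\leq\tfrac{1}{4}|k_{I}|r,
\end{equation}
where we used $a\leq5N$ and \eqref{eq:units}. For $\theta u=F$, integration from the origin gives $|u|\leq2B\omega_{a}$.

For $\mathcal{L}_{I}u=F$, let $\mathcal{L}_{0}$ be $\mathcal{L}_{I}$ with $z^{2}$ replaced by $\mathrm{Re}\,z^{2}\geq r^{2}/2$. Since $p\geq1$,
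\begin{equation}
\frac{\mathcal{L}_{0}\omega_{a}}{\omega_{a}}\geq\tfrac{1}{4}-\sigma^{2}-\sigma+8\sigma^{2}>\tfrac{1}{5}.
\end{equation}
Moreover $\mathcal{L}_{0}|u|\leq|F|$ wherever $u\neq0$. At an interior maximum of $|u|/\omega_{a}$ we therefore have $|u|\leq5|F|$. So the Dirichlet problem on any finite segment of the ray has a solution with $|u|\leq5B\omega_{a}$, and the bound survives as the segment exhausts the ray. The limit is the unique regular solution. It is analytic in the sector, being given by the usual integral of $F$ against Bessel functions.

Finally, Cauchy's estimate in $t=\ln z$, on discs of radius $\pi/(12N)$, bounds the derivatives at a cost $N^{c}$. The function $\omega_{a}$ changes by a bounded factor on such discs. We narrow the sector by this amount once per word length, which proves \eqref{eq:sector}.

\subsection{Expansion at the boundary}

Let $\zeta=\Omega^{2}z$. We show that each remainder is a series $\sum u_{sl}\zeta^{s}\ln^{l}\zeta$, with $s\geq1$ and $l\leq2m-1$, and bound it in the submultiplicative norm
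\begin{equation}
\|u\|_{\rho}=\sum_{s,l}|u_{sl}|\rho^{s}(4N)^{l},\qquad1\leq\rho\leq2.
\end{equation}

On the coefficient of $\zeta^{s}$ we have $\theta=s+\partial$, where $\partial$ differentiates the logarithm and has norm at most $\frac{1}{2}$. Thus $\theta^{-1}$ has norm at most $2$. The operator $\theta(p-\theta)$ has an inverse of norm at most $4$ for $s\neq p$. For $s=p$ it has a right inverse of norm at most $8N$, which adds one logarithm. Multiplication by $z^{2}k_{I}^{2}$ has norm at most $4/\Omega^{2}$ and raises $s$. A geometric series then gives a solution $u_{1}$ of $\mathcal{L}_{I}u_{1}=F$, with $\|u_{1}\|\leq16N\|F\|$ and at most one more logarithm than $F$.

The regular solution is $u=u_{1}+\kappa\beta$, where $\beta=\zeta^{p}+\ldots$ is the Bessel series, with positive coefficients and bounded norm. Evaluating at $\zeta=1$ gives $|\kappa|\leq|u(\Omega^{-2})|+\|u_{1}\|$, which is controlled by \eqref{eq:sector}. Each $\theta$ in a source costs a factor $cN$ if we lower $\rho$ by $1/N$, once per word length. By induction, $\|u\|_{1}\leq X^{cN}$.

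For $\zeta\leq\frac{1}{2}$ and $l\leq2N$ we have $\zeta^{1/4}|\ln\zeta|^{l}\leq(4N)^{l}$. The terms with $s>p$ therefore contribute at most $X^{cN}\zeta^{1/2}$ to $\partial_{z}^{p}u$ and $\theta\partial_{z}^{p}u$. The terms with $s\leq p$ have the form \eqref{eq:FG}. Consequently \eqref{eq:readout}, applied to the exact solution with the exact $\theta$, differs from $\mathcal{R}_{I}$ by at most
\begin{equation}
X^{cN}z_{*}^{1/2}\leq X^{c'N}e^{-n/(16p)}.\label{eq:tail}
\end{equation}
The condition $\Omega^{2}z_{*}\leq\frac{1}{2}$ holds whenever the right hand side of \eqref{eq:bound} is below one.

\subsection{Lattice errors}

By \eqref{eq:sector}, $v=u/w_{g}$ is analytic in the strip $|\mathrm{Im}\,t|\leq\pi/12$, where $|v|\leq X^{cN}e^{-|\mathrm{Re}\,t|/4}$. We integrate
\begin{equation}
\frac{v(t)}{(t-j/n)\sin(\pi nt)}
\end{equation}
around the strip. The double pole gives $v'(j/n)$, and the simple poles give $\sum_{l}\mathsf{D}_{jl}v(l/n)$. The boundary integral is suppressed by $1/\sinh(\pi^{2}n/12)$, and the sites with $|l|>n^{2}$ by $e^{-n/4}$.

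We measure lattice vectors by $\max_{j}|u_{j}|/w_{g}(z_{j})$. In this norm $\theta_{g}$ is bounded by $X^{c}$. Applying the last estimate to $u,\theta u,\ldots$ shows that $\theta_{g}^{s}u$ and $\theta^{s}u$ differ by at most
\begin{equation}
\eta=X^{cN}e^{-n/4},\qquad s\leq p+1.
\end{equation}

Next we check stability. We have $G_{g}=\frac{1}{4}+\sigma$, now with $0\leq\sigma\leq|k_{I}|z/4$. Since $\mathsf{D}$ is real and antisymmetric, any vector $v$ obeys $\mathrm{Re}\,v^{\dagger}(\mathsf{D}+G_{g})v\geq\frac{1}{4}|v|^{2}$. Similarly, for the lattice operator $\mathcal{L}_{I}$,
\begin{multline}
\mathrm{Re}\,v^{\dagger}w_{g}^{-1}\mathcal{L}_{I}w_{g}v\\
=|\mathsf{D}v|^{2}+v^{\dagger}[G_{g}(p-G_{g})+z^{2}k_{I}^{2}]v\geq\tfrac{3}{16}|v|^{2}.
\end{multline}
Both matrices are thus invertible, and their inverses have weighted norm at most $\frac{16}{3}\sqrt{2n^{2}+1}$.

Now subtract the exact equations from the lattice ones, changing one factor at a time in each monomial. One factor is then an error, bounded by a multiple of $w_{g}$ for its own word. Every other factor is bounded by a multiple of its own $(1+z)^{g}$. The exponents add up to at most $5m-4$, leaving room for $z^{2}$. The same room is available in $z^{2}k_{I}\cdot V_{I}$. As long as the errors $\epsilon_{m}$ stay below one, they satisfy
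\begin{equation}
\epsilon_{m}\leq X^{c}\Big(\eta+\sum\epsilon_{m_{1}}\prod_{j>1}B_{m_{j}}\Big).
\end{equation}
The same induction as before gives $\epsilon_{m}\leq X^{cN}e^{-n/4}$. The readout \eqref{eq:readout} multiplies this by at most $X^{cN}e^{n/8}$. Adding \eqref{eq:tail} proves \eqref{eq:bound}.

Rounding errors enter in the same way as $\eta$, and all weights lie between $e^{-cNn}$ and $e^{cNn}$. Numbers with polynomially many digits are therefore sufficient.

\section{Poles of the all-plus correlator\label{app:hard}}

\subsection{Kinematics}

We place the polygon in the plane orthogonal to $\hat{n}$, with
\begin{gather}
x_{0}=(0,H),\qquad x_{N-1}=(1,H),\nonumber\\
x_{1}=(-\tfrac{1}{4},\tfrac{1}{2}),\qquad x_{N-2}=(\tfrac{5}{4},\tfrac{1}{2}),\\
x_{2j+2}=(\tfrac{j}{\nu},\tfrac{j^{2}}{\nu^{2}}-\tfrac{j}{\nu}),\quad j=0,\ldots,\nu.\nonumber
\end{gather}
The last line gives the corners of a convex chain of length $\ell$, with $1\leq\ell<1.15$. For $j=1,\ldots,\nu$, the \emph{kink} $x_{2j+1}$ lies on the perpendicular bisector of the $j$-th link, such that visiting it lengthens the chain by $\delta_{j}>0$. We reverse the energies of the vertical diagonals $e=(x_{0},x_{2})$ and $e'=(x_{N-3},x_{N-1})$, so $y_{e}=y_{e'}=-H$.

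Let $\delta=\sum_{j}\delta_{j}$ and $H_{0}=(1+\ell)/2$. We assume $|H-H_{0}|\leq\delta\leq N^{-c_{0}N}$, with $c_{0}$ a large constant. For $\Sigma\subset\{1,\ldots,\nu\}$, let $P_{\Sigma}$ be the path that uses $e$, $e'$, all corners, and the kinks in $\Sigma$. Its denominator in \eqref{eq:exact} is
\begin{equation}
\Delta_{\Sigma}=2(H_{0}-H)+\sum_{j\in\Sigma}\delta_{j}.
\end{equation}

All other denominators in \eqref{eq:paths} and \eqref{eq:exact} are at least $N^{-c}$ in modulus, except for the two-edge paths across a single kink. To see this, note that three vertices span an area at least $N^{-c}$, unless they are a kink and its two neighbors. By Heron's formula, their triangle inequalities hold with margin $N^{-c}$. This settles the paths in \eqref{eq:paths} that have no reversed edge.

A path in \eqref{eq:paths} that contains $e$ runs from $x_{0}$ to some $x_{b}$ with $b<N-1$, and cannot contain $e'$. The triangle $x_{0}x_{2}x_{b}$ gives $E_{P}+y_{0b}\geq N^{-c}$. In addition $E_{P}<0.7$, whereas $y_{0b}>0.9$. The case of $e'$ is symmetric. In \eqref{eq:exact}, a path with at most one reversed edge has $E_{P}>0$. A path with both is either some $P_{\Sigma}$ or skips a corner, in which case $E_{P}+y_{N}\leq-N^{-c}$.

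\subsection{Residues}

Consider two adjacent plus legs with energies $u,v$, turning angle $\varphi$, and total momentum of length $y$. By \eqref{eq:s12}, their vertex has components $i(u+v)\sin\varphi$ along $\hat{n}$, and $-\sin\varphi\,[(u+v)^{2}+y^{2}]/2y$ along the transverse direction in the plane. Their merged polarization is therefore
\begin{equation}
\frac{i\sin\varphi}{2\sqrt{2}\,y}\Big[\frac{u+v+y}{u+v-y}\,\varepsilon^{+}-\frac{u+v-y}{u+v+y}\,\varepsilon^{-}\Big].\label{eq:merged}
\end{equation}
For $e$ and $e'$, the coefficient of $\varepsilon^{+}$ is nonzero and of order one. For a kink, $\delta_{j}\simeq y\varphi^{2}/8$, and \eqref{eq:merged} becomes $\lambda_{j}[\varepsilon^{+}+O(N^{c}\delta_{j}^{2})]$ with $|\lambda_{j}|\geq\delta_{j}^{-1/2}$.

Unfolding the recursion writes $A$ as a sum of at most $c^{N}$ trees. Each kink contributes a factor of order $\lambda_{j}$ at most once in a tree, and all other factors are at most $N^{c}$. Apart from a possible $1/\Delta_{\Sigma}$, every term is thus bounded by $N^{cN}\prod_{j}|\lambda_{j}|$.

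In $S(P_{\Sigma})$, a skipped kink enters through \eqref{eq:merged}. A visited kink enters through minus the same vector when its two legs are joined directly, and is otherwise suppressed by $1/\lambda_{j}$. It follows that
\begin{equation}
\varepsilon_{N}\cdot S(P_{\Sigma})=(-1)^{|\Sigma|}\big[\mathsf{A}+O(N^{cN}\delta^{1/2})\big]\prod_{j}\lambda_{j}.\label{eq:residue}
\end{equation}
Here $\mathsf{A}$ is the flat space amplitude at $H=H_{0}$ whose legs are $e$, the $\nu$ links, $e'$, and leg $N$. The legs $e$ and $e'$ carry \eqref{eq:merged}, and the others carry $\varepsilon^{+}$.

The four-momenta $(k,iy)$ describe real scattering with $e$ and $e'$ incoming. Reversing an energy reverses the chirality of the wave, so the $\varepsilon^{+}$ components of $e$ and $e'$ count as negative helicities. Amplitudes with fewer than two negative helicities vanish, and only these components contribute. The Parke-Taylor formula \cite{PT,BG} then makes $|\mathsf{A}|$ proportional to $|s_{ee'}|^{2}/\prod|s_{i,i+1}|^{1/2}$, in terms of Mandelstam invariants. Since $|s_{ee'}|=4H_{0}^{2}$ and all invariants are bounded, $|\mathsf{A}|\geq c^{-N}$. In particular, \eqref{eq:residue} is nonzero for every $\Sigma$.

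\subsection{Proof of (i)}

Choose $\delta_{j}\propto2^{j}$, so that the $\Delta_{\Sigma}$ vanish at $2^{\nu}$ distinct values of $H$. Move the vertices to a generic nearby position in three dimensions, and translate $x_{0}$ and $x_{N-1}$ vertically by a parameter $\tau$. By continuity there are $2^{\nu}$ distinct zeros $\tau_{\Sigma}$, each with a nonzero numerator.

Call a diagonal \emph{free} if it is not $e$, $e'$, or a link of the chain. The numerator $\varepsilon_{N}\cdot S(P_{\Sigma})$ does not depend on the signs of the free energies. Nor can the pole be canceled for any choice of these signs. Indeed, apart from the $y_{ab}^{2}$, every other denominator factors into signed perimeters of different sub-polygons. If such a sub-polygon has a vertex outside $P_{\Sigma}$, moving that vertex changes its perimeter but not $\Delta_{\Sigma}$. Otherwise it misses a vertex of $P_{\Sigma}$, which can be adjusted to keep $\Delta_{\Sigma}=0$ while the other vertices move freely. In both cases the perimeter is nonzero at a generic point of $\Delta_{\Sigma}=0$.

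The identity $\mathcal{Q}A=\mathcal{N}$ continues to all sheets. So $\mathcal{Q}$ vanishes at $\tau_{\Sigma}$ for all signs of the free energies. Using $y_{ab}^{2}=(x_{a}-x_{b})^{2}$, we write
\begin{equation}
\mathcal{Q}=\sum_{M}\mathcal{Q}_{M}\prod_{f\in M}y_{f},
\end{equation}
where $M$ runs over sets of free diagonals. The $\mathcal{Q}_{M}$ contain no free energies, and have degree at most $\deg\mathcal{Q}$. Each of them must vanish at every $\tau_{\Sigma}$, and at least one is not identically zero.

Only four of the energies in this $\mathcal{Q}_{M}$ depend on $\tau$, namely $y_{1}$, $y_{N-1}$, $y_{e}$ and $y_{e'}$. Multiplying over their 16 sign choices gives a polynomial in $\tau$ of degree at most $16\deg\mathcal{Q}$. It is nonzero for a generic configuration, because each factor is an analytic continuation of a nonzero function. It has $2^{\nu}$ roots, which proves \eqref{eq:degree}.

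\subsection{Proof of (ii)}

Given positive integers $a_{1},\ldots,a_{\nu}$ with sum $a$, and a target $1\leq T\leq a$, counting the subsets with sum $T$ is \#P-hard. The standard reduction from 3SAT preserves the number of solutions, with $\nu$ linear in the number of variables and clauses \cite{counting}. We may assume that all solutions have the same size $r$. To arrange this, add $a+1$ to every $a_{j}$, add $r(a+1)$ to $T$, and treat each $r$ in turn.

We set
\begin{equation}
\delta_{j}=\xi a_{j},\qquad2(H-H_{0})=\xi T-\xi^{2},
\end{equation}
with $\xi=N^{-c_{0}N}/a$. Then $\Delta_{\Sigma}=\xi^{2}$ if $\Sigma$ is a solution, and $|\Delta_{\Sigma}|\geq\xi/2$ otherwise. If $Z$ is the number of solutions, the estimates above give
\begin{equation}
\frac{\xi^{2}A(1^{+},\ldots,N^{+})}{\mathsf{A}\prod_{j}\lambda_{j}}=(-1)^{r}Z+O\big(N^{cN}\sqrt{\xi a}\big).
\end{equation}
For large $c_{0}$ the error is below $\frac{1}{4}$. This remains true if $A$ is known only to within $\pm1$, and if the coordinates are rounded to rational numbers within $\xi^{3}$. These numbers have polynomially many digits. The $\lambda_{j}$ are explicit, and $\mathsf{A}$ follows in polynomial time from the flat space BG recursion. One value of the correlator therefore determines $Z$.

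\end{document}
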